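\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{Maintheorem}{Main Theorem}
\newtheorem{maintheorem}{Theorem}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\gl}{\mathfrak{gl}}

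\title{\textbf{The First Extension Group Between Verma Modules in Type A}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine $\Ext^1$ between any two Verma modules in category $\Oc$ for $\gl_n$, in regular and singular blocks, together with its grading. The answer is an explicit presentation by the points and rectangles of a grid. The proof uses Richardson varieties and resembles a method used by Cailan Li for the extreme degrees of triply graded link homology. As an application, we show that $\dim\Ext^1$ can grow quadratically in $n$ while the Gabber--Joseph formula predicts $n-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Verma modules are the basic objects of the Bernstein--Gelfand--Gelfand category $\Oc$. Their homomorphisms have been understood since the work of Verma and of Bernstein, Gelfand and Gelfand: a Hom space has dimension at most one, and the Bruhat order decides when it is nonzero \cite[Chapters 4--5]{Hum08}. Determining their extensions is a long-standing open problem; see \cite{KM24} and \cite{Mal26} for recent accounts. To our knowledge there has been no general formula even for $\Ext^1$ over $\gl_n$. This paper provides one.

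\subsection{Background}

The work of Gabber and Joseph \cite{GJ81} suggested that in a regular block $\dim\Ext^i$ is, up to sign, the coefficient of $q^i$ in a Kazhdan--Lusztig $R$-polynomial. Boe \cite{Boe92} disproved this. The main results for Verma modules whose lengths differ by $d$ are the following.
\begin{itemize}
\item The top group $\Ext^d$ is one-dimensional \cite{Car86}. Barkley, Gaetz and Lam \cite{BGL26} recently proved the Gabber--Joseph formula for $\Ext^{d-1}$.
\item Mazorchuk \cite[Theorem 32]{Maz07} computed $\Ext^1$ into the dominant Verma module. Abe \cite{Abe15} and Carlin \cite{Car18} compared $\Ext^1$ with $R$-polynomials.
\item Ko and Mazorchuk \cite{KM24} separated the graded extensions into \emph{expected} and \emph{additional} ones. They proved upper bounds, constructed additional extensions, and computed all extensions in the regular block of $\mathfrak{sl}_4$. Dihedral groups are treated in \cite{DM17}.
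\item Maltoni \cite{Mal26} derived a criterion for detecting additional extensions from a spectral sequence for Rouquier complexes.
\end{itemize}
For $\Ext^1$ these results leave two difficulties.
\begin{itemize}
\item $R$-polynomials record only Euler characteristics, in which additional extensions can cancel against classes in other $\Ext$ groups.
\item Induction on length produces long exact sequences with unknown connecting maps.
\end{itemize}

Our approach has a parallel in link homology. Koszul duality identifies $\Ext^i$ with the part of the compactly supported cohomology of an open Richardson variety on which degree minus weight equals $i$. In the regular case, Galashin and Lam \cite{GL24} identify the torus-equivariant version of this cohomology with a part of triply graded homology, where degree minus weight becomes the $T$-degree up to a shift. This suggests treating $\Ext^1$ as an extreme $T$-degree.

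Li \cite{Li25} computes extreme $T$-degrees for all positive braids at once. He keeps only the last terms of the Rouquier complex, which involve few colors, and writes down explicit bases for them. The differential is Koszul on products of one-color classes, and a small number of further classes on two colors account for the rest. Our computation has a similar shape, with a different complex.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
 & \cite{Li25} & This paper\\\hline
Last three terms & $\bigoplus B_jB_{j'}\to\bigoplus B_j\to R$ & $\bigsqcup Y_j\times_{\Ab}Y_{j'}\rightrightarrows\bigsqcup Y_j\to\Ab$\\
One-color classes & dots and Hochschild dots & cells of $Y_j$\\
Koszul part & products of dots & products of cells\\
Further classes & cups & rectangle classes
\end{tabular}
\end{center}
Here $\Ab$ is an affine space and $Y_j$ parametrizes a line in the kernel of a square matrix. We borrow the focus on extreme degrees from \cite{Li25}, but our proofs do not use its theorems.

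\subsection{Main Results}

For $a\in\mathbb{C}^n$ let $M(a)$ be the Verma module for $\gl_n$ with highest weight $a-(n-1,\ldots,1,0)$. The problem reduces to \emph{words}, meaning elements of $\{1,\ldots,r\}^n$ in which every letter occurs. Let $a,b$ be words that are rearrangements of each other. On the grid $0\le i\le n$, $0\le j\le r$, define
\[ h(i,j)=\#\{l\le i: a_l>j\}-\#\{l\le i: b_l>j\}. \]
This function vanishes on the boundary of the grid. Write $b\le a$ if $h\ge0$. This is the Bruhat order, and $\Ext^\bullet(M(b),M(a))=0$ unless $b\le a$ \cite[\S6.11]{Hum08}. So assume $b\le a$.

A \emph{rectangle} is a tuple $(k,i;j,j')$ with $0\le k<i\le n$ and $0\le j\le j'\le r$. Its \emph{rank} is
\begin{equation}\label{rank}
\begin{aligned}
N&=h(i,j)+h(k,j')+\#\{k<l\le i:\ j<b_l\le j'\}\\
 &=h(i,j')+h(k,j)+\#\{k<l\le i:\ j<a_l\le j'\}.
\end{aligned}
\end{equation}
The two lines agree by the definition of $h$. They show that $h\le N$ at all four corners.

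\begin{definition}\label{lambda}
For $m\ge1$, let $\Lambda_m(a,b)$ be the $\mathbb{Q}$-vector space with a generator $y_{ij}$ for each grid point with $h(i,j)<m$, subject to the relations
\begin{enumerate}[(R1)]
\item $y_{0j}=0$, and $y_{ij}=y_{i-1,j}$ whenever both are generators;
\item $y_{ij}-y_{kj}=y_{ij'}-y_{kj'}$ for every rectangle $(k,i;j,j')$ of rank less than $m$.
\end{enumerate}
\end{definition}

By (R1), $\Lambda_m=0$ for $m>\max h$. Let $d$ be the number of inversions of $a$ minus that of $b$. We use the Koszul grading on $\Oc$, write $\ext$ for graded extensions, and let $M(b)\langle w\rangle$ have its head in degree $w$. Thus $M(b)\langle d\rangle$ embeds in $M(a)$.

\begin{Maintheorem}
For words $b\le a$ we have
\[ \dim\Ext^1_{\Oc}(M(b),M(a))=\sum_{m\ge1}\dim\Lambda_m(a,b), \]
and the $m$-th term is $\dim\ext^1(M(b)\langle d-2m\rangle,M(a))$. This determines $\Ext^1$ between any two Verma modules for $\gl_n$.
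\end{Maintheorem}

This is the combination of Theorems \ref{mainwords} and \ref{mainall}. In the language of \cite{KM24}, in a regular block $\Lambda_1$ gives the expected first extensions and the $\Lambda_m$ with $m\ge2$ give all the additional ones. There are $O(n^2)$ generators and $O(n^4)$ relations, so the dimension can be computed in polynomial time.

\subsubsection{Applications}

In a regular block $a$ and $b$ are permutations, and the answer can be read from the shape of $h$.

\begin{definition}
Call two grid points adjacent if they are at distance $1$. A \emph{lake of level $m$} is a connected component of $\{h<m\}$ that does not meet the boundary of the grid.
\end{definition}

\begin{theorem}\label{lakes}
Let $b\le a$ be permutations of $1,\ldots,n$.
\begin{enumerate}[(1)]
\item $\dim\Lambda_1$ is the Gabber--Joseph prediction for $\dim\Ext^1$, namely the absolute value of the coefficient of $q$ in $R_{b,a}(q)$.
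\item For $m\ge2$, $\Lambda_m$ is the vector space with basis the lakes of level $m$, modulo \textnormal{(R2)} for the rectangles that do not touch the boundary. Here $y_{ij}$ stands for the lake containing $(i,j)$, or for $0$ if there is none.
\item If $h>0$ away from the boundary, then $\dim\Lambda_1=n-1$ and $\dim\Lambda_2$ is the number of lakes of level $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorems \ref{mainthree} and \ref{mainwords}, $\dim\Lambda_1$ is the number of irreducible components of the hypersurface $D\subset\Ab$ of Section \ref{threesect}. The Richardson variety has $R_{b,a}(q)$ points over $\mathbb{F}_q$, so by Lemma \ref{complement} the complement of $D$ has $q^{\dim\Ab-d}R_{b,a}(q)$ points. By the Lang--Weil estimate, the number of components is minus the coefficient of $q^{d-1}$ in $R_{b,a}$. Now use $q^dR_{b,a}(q^{-1})=(-1)^dR_{b,a}(q)$.

(2) The rectangles $(0,n;j,j+1)$ have rank $1$. Together with (R1) they show that all generators on the boundary vanish. Suppose $0<i<n$ and both $y_{ij}$ and $y_{i,j+1}$ are generators. Let $b_l=j+1$. If $l>i$, then $(0,i;j,j+1)$ has rank $h(i,j)$. If $l\le i$, then $(i,n;j,j+1)$ has rank $h(i,j+1)$. In both cases $y_{ij}=y_{i,j+1}$. Hence $y$ is constant on the components of $\{h<m\}$.

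Conversely, these identifications imply (R1). We check that they imply (R2) for a rectangle with a side on the boundary. One of the corners $(i,j)$, $(k,j')$ lies on that side. Shrink the rectangle by sliding this corner along the side. By the first line of \eqref{rank} the rank does not increase, so the whole opposite side lies in $\{h<m\}$. The two ends of that side therefore lie in one component, which gives the relation.

(3) A rectangle of rank $0$ with $j<j'$ would have all its corners on the boundary. It would then have full height or full width, making the last term of \eqref{rank} positive. So $y_{n1},\ldots,y_{n,n-1}$ is a basis of $\Lambda_1$. A rectangle that does not touch the boundary has rank at least $2$, so the second claim follows from (2).
\end{proof}

\begin{example}\label{six}
For $a=653421$ and $b=124356$, the values of $h$ away from the boundary are
\[\begin{pmatrix}1&1&1&1&1\\1&2&2&2&1\\1&2&\mathbf{1}&2&1\\1&2&2&2&1\\1&1&1&1&1\end{pmatrix}.\]
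There is one lake, so $\dim\Ext^1=5+1$. The existence of this particular additional extension also follows from the socle computations of \cite{KMM21}.
\end{example}

\begin{corollary}
\begin{enumerate}[(1)]
\item The Gabber--Joseph formula for $\Ext^1$ holds throughout a regular integral block of $\gl_n$ if and only if $n\le5$.
\item For all words $b\le a$ we have $\dim\Ext^1\le n^2/4$. For $n=4t+2$ with $t\ge1$, there are permutations for which the Gabber--Joseph prediction is $n-1$ but $\dim\Ext^1\ge n-1+(t-1)^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We have $h(i,j)\le\min(i,n-i)$. If $n\le5$ and $m\ge 2$, every point of $\{h<m\}$ is therefore joined to the boundary within its column, so there are no lakes. For $n\ge6$, append $7,\ldots,n$ to both words of Example \ref{six}. This does not change the variety $X$ in Proposition \ref{dictionary}.

(2) By (R1), $\bigoplus_m\Lambda_m$ is spanned by one element for each pair $(i,j)$ with $h(i,j)<h(i-1,j)$, that is, with $a_i\le j<b_i$. Put $n_j=\#\{l:a_l\le j\}$. There are at most $\sum_j\min(n_j,n-n_j)\le n^2/4$ such pairs.

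For $l<l'$ and $v<v'$, the assignment $a_l=b_{l'}=v'$, $a_{l'}=b_l=v$ adds to $h$ the indicator function of $[l,l')\times[v,v')$. Make this assignment for $(l,l';v,v')$ equal to
\[(1,n;\,1,n),\qquad(t+2s,\,t+2s+1;\ 1+s,\,3t+1+s),\qquad(1+s,\,3t+1+s;\ t+2s,\,t+2s+1),\]
where $1\le s\le t$. This defines two permutations with $h>0$ away from the boundary. For $t+1\le i,j\le3t+1$, the value $h(i,j)$ is $1$ plus the number of even entries of $(i-t,j-t)$. So each point $(t+2s+1,t+2s'+1)$ with $1\le s,s'\le t-1$ is a lake of level $2$. Apply Theorem \ref{lakes}(3).
\end{proof}

We do not treat higher $\Ext$ groups or Weyl groups of other types.

\begin{question}
Is $\Ext^1$ in types $B$, $C$ and $D$ given by a folded version of Definition \ref{lambda}?
\end{question}

\subsection{Outline}
\begin{itemize}
\item Section \ref{prelim} collects what we need on Koszul duality, weights and intersection products.
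\item Section \ref{threesect} expresses $\Ext^1$ through the last three terms of a complex, which involve two, one and zero colors.
\item Section \ref{onesect} computes the one-color term. This produces the generators and (R1).
\item Section \ref{twosect} gives a spanning set for the two-color term and evaluates the differential on it. This produces (R2) and proves the Main Theorem.
\item Appendix \ref{app} proves the pushforward formula used in Section \ref{twosect}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
\begin{itemize}
\item Until Section \ref{other} we fix words $b\le a$.
\item Varieties are defined over a finite field. Cohomology means geometric $\ell$-adic cohomology with coefficients in $\Ql\cong\mathbb{C}$. The \emph{weight $s$ part} is the sum of the generalized Frobenius eigenspaces of weight $s$. Taking it is an exact functor.
\item $V$ has basis $e_1,\ldots,e_n$, and $F_i=\langle e_1,\ldots,e_i\rangle$. For $x\in V$, $\pos x$ is the least $i\ge0$ with $x\in F_i$.
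\item $U$ and $U^-$ are the groups of upper and lower unitriangular matrices.
\item $p_a$ is the partial flag with steps $\langle e_l:a_l\le j\rangle$, and $\Fl$ is the variety of flags of this type. We put
\[C_a=Up_a,\qquad C^a=U^-p_a,\qquad X=C_a\cap C^b.\]
The open Richardson variety $X$ is smooth and nonempty of dimension $d$.
\item $\Omega_a\subset\Fl$ is the open set of flags whose $j$-th step meets $\langle e_l:a_l>j\rangle$ trivially for all $j$. By the usual factorization into root subgroups (see \cite[Lemma A.4]{KL79}), there are subgroups $U_a\subset U$ and $U^-_a\subset U^-$, both affine spaces, whose actions give isomorphisms
\begin{equation}\label{chart}
U_a\times C^a\cong\Omega_a\cong U_a^-\times C_a.
\end{equation}
\item Projective spaces and bundles parametrize lines, and $\zeta$ is the hyperplane class of $\Pb(V)$.
\end{itemize}

\subsection{Review of Koszul Duality}

Let $\Delta^a$ be the extension by zero of $\Ql[\dim C^a](\frac12\dim C^a)$ from $C^a$ to $\Fl$. Beilinson, Ginzburg and Soergel construct a graded derived equivalence between a singular block of $\Oc$ and a parabolic block, taking dual Verma modules to parabolic Verma modules \cite[Theorem 3.11.1]{BGS96}. The parabolic block is the category of perverse sheaves on $\Fl$ constructible along the cells, graded by weights, and its $\Ext$ groups agree with those in the constructible derived category \cite[\S\S3.3, 3.5, 4.4]{BGS96}. Composing with the duality of $\Oc$ gives the following form of their result.

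\begin{theorem}[\cite{BGS96}]
For all $i,w$, the space $\ext^i(M(b)\langle w\rangle,M(a))$ is isomorphic to the weight $w$ part of $\Ext^{i+w}(\Delta^a,\Delta^b)$.
\end{theorem}

The next consequence is standard; see \cite{RSW14} for the relation with Richardson varieties in the full flag variety.

\begin{prop}\label{dictionary}
The space $\ext^i(M(b)\langle w\rangle,M(a))$ is isomorphic to the weight $w+d$ part of $H_c^{w+d+i}(X)$.
\end{prop}
\begin{proof}
The second isomorphism in \eqref{chart} identifies $C^a$ with $U_a^-\times\{p_a\}$, and $C^b\cap\Omega_a$ with $U_a^-\times X$. By adjunction, $\mathrm{RHom}(\Delta^a,\Delta^b)$ is the costalk at $p_a$ of the extension by zero of $\Ql[d](d/2)$ from $X$ to $C_a$. A cocharacter of the diagonal torus contracts $C_a$ to $p_a$ and preserves $X$. The costalk is therefore $R\Gamma_c(X)[d](d/2)$.
\end{proof}

\subsection{Pure Homology}

For any variety $Y$, the weights of $H^s_c(Y)$ are at most $s$ \cite{Del80}. Let $P_s(Y)$ be the dual of the weight $s$ part. Proper maps push these groups forward, and open embeddings restrict them. Ignoring Tate twists, the cycle class map $\CH_k(Y)\to P_{2k}(Y)$ commutes with both operations. We use the same symbol for a Chow class and its image.

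\begin{lemma}\label{span}
Let $Y=S_1\sqcup\cdots\sqcup S_t$, where each $S_1\cup\cdots\cup S_u$ is closed and each $S_u$ is an affine space or the product of an affine space with $\Gm$. Let $\alpha_u$ be a Chow class on $S_1\cup\cdots\cup S_u$ whose restriction to $S_u$ is a nonzero multiple of $[S_u]$. Then the $\alpha_u$ span $P_\bullet(Y)$. If all the $S_u$ are affine spaces, the $\alpha_u$ form a basis.
\end{lemma}
\begin{proof}
For $Y'\subset Y$ closed, $H_c^{s-1}(Y')$ has no weight $s$ part. So $P_s(Y')\to P_s(Y)\to P_s(Y\setminus Y')\to0$ is exact. Since $H^1_c(\Gm)$ has weight $0$, the space $P_\bullet(S_u)$ is spanned by $[S_u]$. Spanning follows by induction. If all strata are affine spaces, then $H_c^\bullet(Y)$ is pure of total dimension $t$.
\end{proof}

\begin{lemma}\label{descent}
Let $Y\to D$ be proper and surjective, and let $p,p'$ be the projections from $Y\times_DY$. The following sequence is exact:
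\[P_s(Y\times_DY)\xrightarrow{\,p_*-p'_*\,}P_s(Y)\longrightarrow P_s(D)\longrightarrow0.\]
\end{lemma}
\begin{proof}
Cohomological descent for proper surjections (\cite[V$^{\mathrm{bis}}$]{SGA4}, \cite[\S5.3]{Del74}) gives a Frobenius-equivariant spectral sequence $E_1^{u,v}=H_c^v(Y^{\times_D(u+1)})\Rightarrow H_c^{u+v}(D)$. Its weight $s$ part vanishes for $v<s$. Hence the weight $s$ part of $H^s_c(D)$ is that of $\ker(E_1^{0,s}\to E_1^{1,s})$. Now dualize.
\end{proof}

\subsection{Intersection Products}

Let $s$ be a section, possibly zero, of a line bundle $L$ on a variety $W$. Let $\alpha$ be a Chow class on a closed subset $W'$. Intersection with a pseudo-divisor gives a class $s\cdot\alpha$ on $W'\cap\{s=0\}$. We use the following rules \cite[\S\S2.3--2.5, \S7.1]{Ful98}.
\begin{itemize}
\item These operations commute with each other and with flat pullback, and satisfy the projection formula.
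\item $(ss')\cdot\alpha=s\cdot\alpha+s'\cdot\alpha$ on $W'\cap\{ss'=0\}$.
\item The image of $s\cdot\alpha$ in $\CH_\bullet(W')$ is $c_1(L)\,\alpha$.
\item If $W$ is smooth and the common zero locus of $s_1,\ldots,s_t$ is irreducible of codimension $t$, then $s_1\cdots s_t\cdot[W]$ is a positive multiple of its fundamental class.
\end{itemize}
A product $\prod_\varphi\varphi\cdot\alpha$ always means successive intersection with the sections $\varphi$. A tensor product of sections is written in parentheses, as in the second rule.

\section{The Last Three Terms}\label{threesect}

Let $\Ab=U\times U$, with points $(g,g')$, and let $\delta=\dim\Ab$. We regard the rows $g_l$ and $g'_l$ as linear forms on $V$ and say that they have \emph{index} $l$. A row of index $l$ has the form $x_l+\sum_{c>l}\varphi_cx_c$. The entries $\varphi_c$ of all $2n$ rows are the coordinates of the affine space $\Ab$.

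\begin{definition}
For a \emph{color} $0\le j\le r$, put
\[\Phi_j=\{g_l:a_l>j\}\sqcup\{g'_l:b_l\le j\},\qquad
Y_j=\{(g,g',[x])\in\Ab\times\Pb(V):\ \varphi(x)=0\text{ for all }\varphi\in\Phi_j\}.\]
Let $D\subset\Ab$ be the union of the images of the $Y_j$.
\end{definition}

For a set $\Phi$ of rows, let $\Phi(k,i]$ be the subset with index in $(k,i]$. The definition of $h$ gives
\begin{equation}\label{count}
|\Phi_j(0,i]|=i+h(i,j).
\end{equation}
In particular $|\Phi_j|=n$, so the image of $Y_j$ is the zero set of a determinant.

\begin{lemma}\label{complement}
$\Ab\setminus D$ is the product of $X$ with an affine space.
\end{lemma}
\begin{proof}
The common kernel of $\Phi_j$ is $g^{-1}\langle e_l:a_l\le j\rangle\cap g'^{-1}\langle e_l:b_l>j\rangle$. Hence $\Ab\setminus D$ is the preimage of $C_a\cap\Omega_b$ under the map $\Ab\to C_a$, $(g,g')\mapsto g'g^{-1}p_a$. This map is a trivial fibration whose fiber is an affine space. Since $C_a$ is $U$-stable, \eqref{chart} gives $C_a\cap\Omega_b\cong U_b\times X$.
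\end{proof}

Put $Z_{jj'}=Y_j\times_{\Ab}Y_{j'}$, with projections $p$ to $Y_j$ and $p'$ to $Y_{j'}$. The three terms mentioned in the introduction are
\[\bigoplus_{j\le j'}P_s(Z_{jj'})\xrightarrow{\ \partial=p_*-p'_*\ }\bigoplus_jP_s(Y_j)\longrightarrow P_s(\Ab).\]
The last one vanishes unless $s=2\delta$.

\begin{maintheorem}\label{mainthree}
Let $s=2\delta-(d-w)$. Then
\[\ext^1(M(b)\langle w\rangle,M(a))^*\cong P_s(D)\cong\operatorname{coker}\partial.\]
\end{maintheorem}
\begin{proof}
By Proposition \ref{dictionary} and Lemma \ref{complement}, the $\ext^1$ group is the weight $s$ part of $H_c^{s+1}(\Ab\setminus D)$. Consider the exact sequence
\[H_c^s(\Ab)\to H_c^s(D)\to H_c^{s+1}(\Ab\setminus D)\to H_c^{s+1}(\Ab).\]
The first map is zero because $\dim D<\delta$, and the last term has no weight $s$ part. This gives the first isomorphism. For the second, apply Lemma \ref{descent} to $\bigsqcup_jY_j\to D$. The pieces $Z_{jj'}$ and $Z_{j'j}$ have the same image under $p_*-p'_*$, so it is enough to keep $j\le j'$.
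\end{proof}

From now on we write $P^m=P_{2(\delta-m)}$, and a Chow class of dimension $\delta-m$ is said to have \emph{degree} $m$.

\section{One Color}\label{onesect}

\begin{example}
Take $a=2211$ and $b=1122$. Only $Y_1$ is nonempty, and $\Phi_1=\{g_1,g_2,g'_1,g'_2\}$. Row reduction turns its determinant into a generic $2\times2$ determinant, so $\Ab\setminus D$ is $\mathrm{GL}_2$ times an affine space. A kernel vector has $\pos x=4$ or $\pos x=3$. These two cases give cells of $Y_1$ of degrees $1$ and $2$, which account for $H^1(\mathrm{GL}_2)$ and $H^3(\mathrm{GL}_2)$.
\end{example}

Each row is a section of $\Oc(1)$ on $\Ab\times\Pb(V)$. Rows of index greater than $i$ vanish on $F_i$, so the following classes are supported on $Y_j$.

\begin{definition}
For $i\ge1$ and $m>h(i,j)$, put
\[y^m_{ij}=\zeta^{\,m-1-h(i,j)}\prod_{\varphi\in\Phi_j(0,i]}\varphi\cdot[\Ab\times\Pb(F_i)].\]
By \eqref{count} this class has degree $m$. Put $y^m_{0j}=0$.
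\end{definition}

\begin{lemma}\label{vertical}
If $m>h(i,j)$ and $m>h(i-1,j)$, then $y^m_{ij}=y^m_{i-1,j}$ in $\CH_\bullet(Y_j)$.
\end{lemma}
\begin{proof}
Apart from the rows of index less than $i$, the product defining $y^m_{ij}$ has $m-h(i-1,j)\ge1$ factors, by \eqref{count}. Each is either $\zeta$ or a row of index $i$, and such a row restricts to $x_i$ on $F_i$. If there is a row of index $i$, use it to cut $\Pb(F_i)$ down to $\Pb(F_{i-1})$. If there is none, the rows of smaller index already cut out a subset of $Y_j$, and we may replace one factor $\zeta$ by $x_i$ with the same effect. In both cases the resulting class is supported on $Y_j$, so the other factors act as $\zeta^{\,m-1-h(i-1,j)}$.
\end{proof}

\begin{prop}\label{onecolor}
$P_\bullet(Y_j)=\bigoplus_{m\ge1}P^m(Y_j)$. The space $P^m(Y_j)$ is presented by the generators $y^m_{ij}$ with $h(i,j)<m$ and the relations \textnormal{(R1)}.
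\end{prop}
\begin{proof}
Stratify $Y_j$ by $i=\pos x$, and scale $x$ so that $x_i=1$. A row of index $i$ takes the value $1$ on $x$. So the stratum is empty unless $\Phi_j$ has no row of index $i$, that is, unless $h(i,j)=h(i-1,j)-1$. In that case each equation $\varphi(x)=0$ with $\varphi\in\Phi_j(0,i]$ determines the entry $\varphi_i$. The stratum is then an affine space of dimension
\[\delta+(i-1)-(i+h(i,j))=\delta-m,\qquad\text{where } m=h(i,j)+1\ge1.\]
The class $y^m_{ij}$ is supported on $\{\pos x\le i\}$ and restricts to a positive multiple of the class of this stratum.

By Lemma \ref{span}, a basis of $P_\bullet(Y_j)$ consists of the $y^m_{ij}$ with $h(i-1,j)=m$ and $h(i,j)=m-1$. Now fix $m$. Since $h(\cdot,j)$ changes by at most $1$ at each step, these $i$ are the first elements of the maximal intervals in $\{i:h(i,j)<m\}$, other than the interval containing $0$. The same generators form a basis of the space presented by (R1), and (R1) holds by Lemma \ref{vertical}.
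\end{proof}

\section{Two Colors}\label{twosect}

Fix colors $j\le j'$ and write $Z=Z_{jj'}$. Its points are tuples $(g,g',[x],[x'])$ such that $\Phi_j$ kills $x$ and $\Phi_{j'}$ kills $x'$. Put
\[\Phi^{\cup}=\Phi_j\cup\Phi_{j'},\qquad\Phi^{\cap}=\Phi_j\cap\Phi_{j'}.\]
Let $\zeta$ and $\zeta'$ be the hyperplane classes for $x$ and $x'$.

\begin{example}
Take $a=312$ and $b=132$. Then $\Phi_1=\{g_1,g'_1,g_3\}$ and $\Phi_2=\{g_1,g'_1,g'_3\}$. Both $Y_1$ and $Y_2$ map isomorphically onto the hyperplane $g_{12}=g'_{12}$, and $[x]=[x']$ everywhere on $Z_{12}$. Because rows are shared, $Z_{12}$ has degree $1$ rather than $2$. Its class gives the relation $y_{21}=y_{22}$, which is (R2) for the rectangle $(0,2;1,2)$ of rank $0$.
\end{example}

\subsection{A Spanning Set for $P_\bullet(Z)$}

Scale $x$ and $x'$ so that their last nonzero coordinates are $1$. Partition $Z$ into the strata
\begin{align*}
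S_{i,i'}&=\{\pos x=i,\ \pos x'=i'\} && (i\ne i'),\\
T_{k,i}&=\{\pos x=\pos x'=i,\ \pos(x'-x)=k\} && (0\le k<i).
\end{align*}
Order them by $\pos x+\pos x'$, breaking ties so that the $T_{k,i}$ with fixed $i$ appear in increasing order of $k$. Every initial union of strata is then closed.

\begin{lemma}\label{strata}
\begin{enumerate}[(1)]
\item If $S_{i,i'}$ is nonempty, it is an affine space of dimension
\[\delta+(i-1)+(i'-1)-|\Phi_j(0,i]|-|\Phi_{j'}(0,i']|.\]
\item If $T_{k,i}$ is nonempty, it is an affine space for $k=0$ and the product of an affine space with $\Gm$ for $k>0$. Its dimension is
\[\delta+(i-1)+k-|\Phi^\cup(0,i]|-|\Phi^\cap(0,k]|.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Nonemptiness means that $\Phi_j$ has no row of index $i$ and $\Phi_{j'}$ has no row of index $i'$. Suppose $i<i'$, the other case being symmetric. For $\varphi\in\Phi_j(0,i]$, the equation $\varphi(x)=0$ expresses $\varphi_i$ through $x$ and earlier entries of $\varphi$. Then for $\varphi\in\Phi_{j'}(0,i']$, the equation $\varphi(x')=0$ determines $\varphi_{i'}$. All other coordinates are free.

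(2) Put $z=x'-x$. It has $k$ parameters, with $z_k\ne0$ if $k>0$. For $\varphi\in\Phi^\cap$, replace the two equations $\varphi(x)=\varphi(x')=0$ by $\varphi(x)=\varphi(z)=0$. Nonemptiness means that $\Phi^\cup$ has no row of index $i$ and $\Phi^\cap$ has no row of index $k$. The equation $\varphi(z)=0$ is automatic for rows of index greater than $k$, and it determines $\varphi_k$ for $\varphi\in\Phi^\cap(0,k]$. One equation is left for each $\varphi\in\Phi^\cup(0,i]$, and it determines $\varphi_i$. All other coordinates are free.
\end{proof}

The closures of these strata are hard to push forward directly. Lemma \ref{span} allows us to replace them by classes that agree with them up to a multiple and up to earlier strata. For $i\ne i'$ we use the \emph{product class}
\[\kappa_{i,i'}=\prod_{\varphi\in\Phi_j(0,i]}\varphi(x)\prod_{\varphi\in\Phi_{j'}(0,i']}\varphi(x')\cdot[\Ab\times\Pb(F_i)\times\Pb(F_{i'})].\]

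For $0\le k<i$ we first build a compact parameter space. Let $G=\Pb(F_i/F_k)$, with hyperplane class $\xi$. Let $\mathcal{E}\subset F_i\otimes\Oc_G$ be the preimage of the tautological line, so that $\mathcal{E}\cong\Oc_G^{\oplus k}\oplus\Oc_G(-1)$. Put
\[\Bl=\Pb(\mathcal{E}),\qquad Q=\Bl\times_G\Bl.\]
The natural map $\pi:\Bl\to\Pb(F_i)$ is the blow-up along $\Pb(F_k)$. The variety $Q$ is smooth and projective of dimension $i+k-1$, and its two maps to $\Pb(F_i)$ give lines $[x]$ and $[x']$.

Let $\varepsilon$ be the natural map $\pi^*\Oc(-1)\to\Oc_G(-1)$ on $\Bl$. It is a section of a line bundle of class $\zeta-\xi$, and its zero scheme is $\Pb(F_k)\times G$. A row $\varphi$ with index in $(k,i]$ kills $F_k$. It therefore defines a section $\bar\varphi$ of $\Oc_G(1)$ on $\Ab\times G$, and
\begin{equation}\label{factor}
\pi^*\varphi=(\varepsilon\bar\varphi).
\end{equation}

\begin{definition}
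Let $N$ be the rank of $(k,i;j,j')$ and let $m>N$. The \emph{rectangle class} $\tau^m_{k,i}$ is the pushforward to $Z$ of
\begin{equation}\label{tau}
\xi^{\,m-1-N}\prod_{\varphi\in\Phi_j(0,k]}\varphi(x)\prod_{\varphi\in\Phi_{j'}(0,k]}\varphi(x')\prod_{\varphi\in\Phi^\cup(k,i]}\bar\varphi\cdot[\Ab\times Q].
\end{equation}
\end{definition}

By \eqref{factor}, the common zero locus of these sections does map to $Z$. The set $\Phi_{j'}\setminus\Phi_j$ consists of the rows $g'_l$ with $j<b_l\le j'$. So by \eqref{rank} and \eqref{count}, the number of sections in \eqref{tau} is
\begin{equation}\label{number}
|\Phi^\cup(0,i]|+|\Phi^\cap(0,k]|=i+k+N.
\end{equation}
Hence $\tau^m_{k,i}$ has degree $m$. It is defined whether or not $T_{k,i}$ is empty.

\begin{prop}\label{twospan}
The classes $\kappa_{i,i'}$ and $\tau^m_{k,i}$ span $P_\bullet(Z)$.
\end{prop}
\begin{proof}
We verify the hypothesis of Lemma \ref{span} for each nonempty stratum. The class $\kappa_{i,i'}$ is supported on $S_{i,i'}$ and earlier strata. By Lemma \ref{strata}(1), its sections cut out $S_{i,i'}$ in the expected codimension. So it restricts to a positive multiple of $[S_{i,i'}]$.

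For $T_{k,i}$ we take $\tau^{N+1}_{k,i}$. The open subset of $Q$ where $\pos x=\pos x'=i$ maps isomorphically onto the set of pairs in $F_i$ with $x_i=x'_i=1$ and $x'-x\in F_k$. Outside this subset we have $\pos x+\pos x'<2i$. Hence the class is supported on $T_{k,i}$ and earlier strata.

Now restrict to the smaller open subset where also $\pos(x'-x)=k$. There $\varepsilon$ is invertible on both factors, so the zero locus of the sections in \eqref{tau} is exactly $T_{k,i}$. By Lemma \ref{strata}(2) and \eqref{number} it has the expected codimension. So the class restricts to a positive multiple of $[T_{k,i}]$.
\end{proof}

\subsection{The Image of $\partial$}

\begin{lemma}\label{koszul}
$p_*\kappa_{i,i'}=0$ and $p'_*\kappa_{i,i'}=0$.
\end{lemma}
\begin{proof}
The sections $\varphi(x)$ already cut out a subset of $Y_j\times\Pb(F_{i'})$. In the Chow group of this product, the sections $\varphi(x')$ act as $\zeta'^{\,i'+h(i',j')}$. This is zero because $\dim\Pb(F_{i'})=i'-1$. The argument for $p'$ is the same.
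\end{proof}

\begin{prop}\label{push}
$p_*\tau^m_{k,i}=y^m_{ij}-y^m_{kj}$ and $p'_*\tau^m_{k,i}=y^m_{ij'}-y^m_{kj'}$.
\end{prop}
\begin{proof}
Consider the class
\begin{equation}\label{vj}
v_j=\prod_{\varphi\in\Phi_j(0,k]}\varphi\prod_{\varphi\in\Phi_j(k,i]}\bar\varphi\cdot[\Ab\times\Bl].
\end{equation}
It lives on the zero locus $W$ of its sections, and $\pi$ maps $W$ to $Y_j$. We push \eqref{tau} forward along $W\times_G\Bl\to W\to Y_j$.

Put $\beta=\#\{k<l\le i:j<b_l\le j'\}$. Besides the sections in \eqref{vj}, the product \eqref{tau} contains $k+h(k,j')$ sections of class $\zeta'$ and $\beta$ sections of class $\xi$. So on $W\times_G\Bl$ it equals the pullback of $v_j$ multiplied by
\[\xi^{\,m-1-N+\beta}\,\zeta'^{\,k+h(k,j')}.\]
The projective bundle relation on $\Pb(\mathcal{E})$ is $\zeta'^k(\zeta'-\xi)=0$, so $\zeta'^{\,k+h(k,j')}=\xi^{h(k,j')}\zeta'^k$. The fibers over $W$ are copies of $\Pb^k$, on which $\zeta'^k$ has degree one. By the first line of \eqref{rank}, the pushforward to $W$ is therefore
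\[\xi^{\,m-1-N+\beta+h(k,j')}\,v_j=\xi^{\,m-1-h(i,j)}\,v_j.\]
Since $m>N\ge\max(h(i,j),h(k,j))$, Lemma \ref{blowup} shows that this pushes forward to $y^m_{ij}-y^m_{kj}$.

For $p'$ exchange the two factors. The set $\Phi_j\setminus\Phi_{j'}$ consists of the rows $g_l$ with $j<a_l\le j'$, so the same computation applies with the second line of \eqref{rank}.
\end{proof}

We can now read off the cokernel of $\partial$.

\begin{maintheorem}\label{mainwords}
Let $b\le a$ be any words. For $m\ge1$ we have $P^m(D)\cong\Lambda_m(a,b)\otimes\Ql$, and
\[\dim\ext^1(M(b)\langle w\rangle,M(a))=\begin{cases}\dim\Lambda_m(a,b)&\text{if }w=d-2m\text{ with }m\ge1,\\0&\text{otherwise.}\end{cases}\]
\end{maintheorem}
\begin{proof}
By Proposition \ref{onecolor}, $\bigoplus_jP_s(Y_j)$ vanishes unless $s=2(\delta-m)$ with $m\ge1$. In that case it is the space with the generators of Definition \ref{lambda} and the relations (R1). By Proposition \ref{twospan} and Lemma \ref{koszul}, the image of $\partial$ in degree $m$ is spanned by the elements $\partial\tau^m_{k,i}$, one for each rectangle of rank less than $m$. By Proposition \ref{push} these are exactly the relations (R2). Now apply Theorem \ref{mainthree}.
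\end{proof}

\begin{remark}
By Proposition \ref{dictionary} and Poincar\'e duality, $\dim\Lambda_m(a,b)$ is also the dimension of the weight $2m$ part of $H^{2m-1}(X)$. This holds for every open Richardson variety in a partial flag variety of type $A$.
\end{remark}

\subsection{The Other Weights}\label{other}

Let $a\in\mathbb{C}^n$ be arbitrary. Split the positions $1,\ldots,n$ into classes according to the value of $a_l$ modulo $\mathbb{Z}$. The module $M(b)$ lies in the block of $M(a)$ exactly when $b$ is obtained from $a$ by permuting entries within each class. In that case let $a^{(1)},\ldots,a^{(t)}$ and $b^{(1)},\ldots,b^{(t)}$ be the subsequences on the classes. Turn each into a word by renaming its distinct entries $1,2,\ldots$ in increasing order of real part.

\begin{maintheorem}\label{mainall}
Let $a,b\in\mathbb{C}^n$. If $M(a)$ and $M(b)$ lie in the same block and $b^{(u)}\le a^{(u)}$ for all $u$, then
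\[\dim\Ext^1_\Oc(M(b),M(a))=\sum_{u=1}^t\sum_{m\ge1}\dim\Lambda_m(a^{(u)},b^{(u)}).\]
In all other cases this group is zero.
\end{maintheorem}
\begin{proof}
By \cite[Theorem 11]{Soe90}, a block with its labeled simple objects depends only on the integral Weyl group, as a Coxeter system, and on the stabilizer of the dominant weight. Such equivalences respect the highest weight structure and hence the Verma modules. So our block is equivalent to the tensor product of the blocks of the $M(a^{(u)})$, with $M(a)$ and $M(b)$ corresponding to the outer tensor products of the $M(a^{(u)})$ and of the $M(b^{(u)})$.

Apply the K\"unneth formula. If $b^{(u)}\not\le a^{(u)}$ for some $u$, all $\Ext$ groups of that factor vanish. Otherwise every factor has a one-dimensional Hom space, so $\Ext^1$ is the direct sum of the $\Ext^1$ groups of the factors. These are given by Theorem \ref{mainwords}.
\end{proof}

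\appendix
\section{A Blow-up Formula}\label{app}

We keep the notation $G,\Bl,\pi,\varepsilon,\xi$ of Section \ref{twosect}, and $v_j$ is the class \eqref{vj}.

\begin{lemma}\label{blowup}
Let $0\le k<i$ and $m>\max(h(i,j),h(k,j))$. Then in $\CH_\bullet(Y_j)$ we have
\[\pi_*\big(\xi^{\,m-1-h(i,j)}\,v_j\big)=y^m_{ij}-y^m_{kj}.\]
\end{lemma}
\begin{proof}
If $k=0$, then $\pi$ and $\varepsilon$ are isomorphisms and this is the definition of $y^m_{ij}$. Assume $k\ge1$. Let $s_1,\ldots,s_t$ be the sections $\bar\varphi$ for $\varphi\in\Phi_j(k,i]$, followed by $m-1-h(i,j)$ zero sections of $\Oc_G(1)$. By \eqref{count},
\[t=(i-k-1)+(m-h(k,j)).\]
Put $\gamma=\prod_{\varphi\in\Phi_j(0,k]}\varphi\cdot[\Ab\times\Bl]$. For $0\le u\le t$ define
\[\theta_u=(\varepsilon s_1)\cdots(\varepsilon s_u)\cdot s_{u+1}\cdots s_t\cdot\gamma.\]
By \eqref{factor}, all these classes are supported on $\pi^{-1}(Y_j)$, and we compare them in its Chow group. We have $\theta_0=\xi^{\,m-1-h(i,j)}v_j$. Since $\pi$ is birational, the projection formula gives $\pi_*\theta_t=y^m_{ij}$.

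By additivity and commutativity,
\[\theta_u-\theta_{u-1}=(\varepsilon s_1)\cdots(\varepsilon s_{u-1})\cdot s_{u+1}\cdots s_t\cdot\varepsilon\cdot\gamma.\]
The section $\varepsilon$ cuts out $\Pb(F_k)\times G$, so $\varepsilon\cdot\gamma=y_{kj}^{h(k,j)+1}\times[G]$. This class is already supported on $\pi^{-1}(Y_j)$. We may therefore replace the other sections by their Chern classes:
\[\theta_u-\theta_{u-1}=\zeta^{\,u-1}\,\xi^{\,t-u}\,\big(y_{kj}^{h(k,j)+1}\times[G]\big).\]
On this locus $\pi$ is the projection that forgets $G$. The pushforward vanishes unless $t-u=\dim G=i-k-1$, that is, unless $u=m-h(k,j)$. This value of $u$ lies between $1$ and $t$, and it contributes
\[\zeta^{\,m-1-h(k,j)}\,y_{kj}^{h(k,j)+1}=y^m_{kj}.\]
Summing over $u$ gives $\pi_*\theta_t-\pi_*\theta_0=y^m_{kj}$, as required.
\end{proof}

\end{document}
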